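\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bn}{\mathbf n}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{How long the purifier of Hawking radiation must stay hidden:\\
a sharp bound for photons and gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perez has proposed that Hawking radiation is purified, without firewalls,
by zero-energy defects of quantum geometry. We prove a bound on the competing
mechanism, purification by late radiation. A region of fixed size, with
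arbitrary internal dynamics and bounded field energy, can transfer in a time
$\tau$ an entropy of at most $O(\tau^{1/(2s+2)}\log\tau)$ to a free massless
field of helicity $s$. For photons and gravitons this is attained.
Consequently, if a black hole of mass $M$ evaporates semiclassically to the
Planck scale, almost all of the purifying entropy remains in non-radiative
degrees of freedom for all $\tau\ll M^8/\log^4M$, or $M^{12}/\log^6M$ in pure
gravity. The previously derived bound is $M^4$. An explicit process shows that
the exponents $8$ and $12$ are optimal. If space-time becomes flat earlier,
flat geometry must have a degeneracy exponential in $M^2$.
\end{abstract}

\maketitle

\section{Introduction}

A small body is a poor emitter of long waves. An antenna much shorter than its
wavelength surrounds itself with a near field that holds far more energy than
it radiates in a period \cite{Chu}. For the same reason an excited atom
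oscillates millions of times before it emits a photon, and far longer if the
transition is quadrupolar. Now let such a body hold a great deal of information
and very little energy. To send the information out it must divide the energy
among many quanta. These have long wavelengths, and so they are the quanta it
is least able to emit.

A black hole at the end of Hawking evaporation is an extreme case of this
situation. In this article we turn the observation into a theorem of quantum
field theory, valid for every state and every dynamics of the emitting region.
We use it to show that the hidden degrees of freedom postulated by Perez
\cite{Perez} are necessary, under hypotheses stated below, over a much longer
range of times than earlier bounds give. We set $\hbar=c=1$, and use Planck
units when discussing black holes.

\subsection{The end of the semiclassical era}

Suppose that the state is regular at the horizon and that Hawking's calculation
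\cite{Hawking} holds until the mass has dropped from $M\gg1$ to order one. No
firewall \cite{AMPS} then arises, and the radiation emitted so far has an
entropy $S$ of order $M^2$. If evolution continues unitarily through the
would-be-singularity, as in the paradigm of Ashtekar and Bojowald \cite{AB},
something with energy of order one must purify this radiation.

\subsection{Purification by late radiation}

The first candidate is further radiation. Carlitz and Willey \cite{CW} and
Preskill \cite{Preskill} found that its emission takes a time of at least
$M^4$; see also \cite{BS}. The most recent bound is due to Bianchi, Brandsema,
Czuprynski and Paraizo \cite{BBCP}. For conformal vacua of the $s$-waves of $n$
massless scalars, with available energy $E$, they obtain
\be\label{old}
\tau\ \ge\ \frac{3S^2}{\pi nE}\ \sim\ M^4 .
\ee
They also find exponentially long lifetimes under an additional metastability
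assumption, which we do not make. Bousso's communication bound \cite{Bousso}
applies to general states in four dimensions, but gives only
$\tau\gtrsim S/E\sim M^2$.

Neither bound uses the size of the emitter. Its importance was noticed by
Aharonov, Casher and Nussinov \cite{ACN}. Their estimate of wave-function
overlaps, as presented by Giddings \cite{Giddings}, gives a time $N^4$ for the
emission of $N\sim M^2$ quanta one after another. This anticipates the exponent
that we find for photons. It is, however, a heuristic rate for one mode of
decay, and it does not depend on spin. It leaves open whether resonant, strongly
coupled or collective emission could be faster. Nor can the classical antenna
limit simply be imported, since quantum emitters can violate its usual form
\cite{QChu}.

A further possibility was raised by Hotta, Sch\"utzhold and Unruh \cite{HSU}:
the partners of the Hawking quanta may be modes that look locally like vacuum.
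Wald \cite{Wald} argued from a mirror model that this still requires many late
particles, and the energy cost remains under debate \cite{vac}. A general bound
must cover such states too.

\subsection{Purification by defects}

In Perez's scenario \cite{Perez}, which is related to earlier ideas of Unruh and
Wald \cite{UW}, many microscopic states of quantum geometry coarse grain to the
same flat space-time. The Hawking partners end up as defects that distinguish
these states and carry no energy. The mechanism has since been realized in
symmetry-reduced models \cite{AP,PV}. The exclusion of propagating fields as
purifiers, on which the scenario rests, is argued qualitatively in
\cite{Perez,PV}. This is the step that we prove and make quantitative.

\section{The argument}

We first state the hypotheses and the bound. The proof has three steps. We
isolate the part of each field mode on which the quantum gravity region can act,
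we bound the number of quanta it can create, and we bound the entropy of these
quanta. We then apply the bound to black holes and show that it is sharp.

\subsection{Fields around the would-be-singularity}

We consider finitely many free massless fields of helicity $0$, $\pm1$ or
$\pm2$ on Minkowski space. Let $\nu$ be the number of helicity states and $s$
the smallest absolute helicity. We use the following known decomposition
\cite{CH,BC}. The Maxwell field and the linearized gravitational field are each
equivalent to two massless scalars, with the partial waves $\ell<1$ and
$\ell<2$ removed respectively. The radial variables at radius $r$ are gauge
invariant observables localized at that radius.

There are thus channels $\alpha$ with angular momenta $\ell\ge s$, at most
$\nu(2\ell+1)$ for each $\ell$. Each carries a canonical pair
$\psi_\alpha(r),\Pi_\alpha(r)$ with
$\ddot\psi_\alpha=-\mathcal D_\ell\psi_\alpha$, where
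$\mathcal D_\ell=-\partial_r^2+\ell(\ell+1)/r^2$. With $u_\ell(x)=xj_\ell(x)$,
the annihilation operators and the energy are
\be\label{a}
a_\alpha(\omega)=\frac1{\sqrt{\pi\omega}}\int_0^\infty\! dr\,u_\ell(\omega r)
\big[\omega\psi_\alpha(r)+i\Pi_\alpha(r)\big],\qquad
H=\sum_\alpha\int_0^\infty\! d\omega\,\omega\,a_\alpha^\dagger a_\alpha .
\ee
We collect the channels into a vector $\ba=(a_\alpha)$, so that
$\|\ba(\omega)\Psi\|^2$ is the mean number of quanta per unit frequency. The
channel space is also $L^2(S^2;\mathbb C^\nu)$, the space of functions of the
direction $\bn$. In that representation the momentum $\bP$ acts on one quantum
as $\omega\bn$.

The total Hilbert space is $\cH_B\otimes\cH_F\otimes\cH_D$. Here $B$ is the
Hawking radiation already emitted, or a memory that has absorbed it. $F$ is the
Fock space of the fields above, and contains the late radiation. $D$ is
everything else, including the quantum geometry, and may be infinite
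dimensional. A unitary is {\em localized} in a ball if it commutes with the Weyl
operators of all gauge invariant fields smeared outside the ball. The
semiclassical era ends at $t=0$, and we assume the following for $0\le t\le\tau$.

\begin{itemize}
\item[(H1)] {\em Initial state.} $\Psi_0=V(|0\rangle\otimes\Phi_{BD})$, where
$\Phi_{BD}$ is any unit vector and $V$ is a unitary localized in the ball of
radius $L_0$ about the origin. We write $N_0$ for the mean number of quanta in
$F$, and $S$ for the entropy of $B$, in this state.

\item[(H2)] {\em Locality.} The free evolution $e^{-iHt}$ is interrupted at
finitely many times $t_i$ by arbitrary unitaries $U_i$ on $\cH_F\otimes\cH_D$.
Each $U_i$ is localized in the ball of radius $R$ about $X(t_i)$. The path $X$
is continuous and piecewise $C^1$, with $X(0)=0$ and $|\dot X|\le v<1$.

\item[(H3)] {\em Energy.} $\langle H\rangle\le E$ at all times.
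\end{itemize}

The usual idealization is $V=1$, with $N_0=L_0=0$. A nontrivial $V$ allows for
leftover quanta, and for entanglement of $B$ and $D$ with the vacuum
fluctuations of $F$. Hypothesis (H2) confines the unknown physics to a
world-tube. The $U_i$ include the internal evolution of $D$. Our bounds do not
depend on their number, so they may approximate a continuous interaction as
closely as one wishes. Hypothesis (H3) expresses that the fields, near field
included, draw their energy from the remaining Bondi mass. It concerns only the
mean energy in the actual state.

Below, $C$ and $c$ denote positive constants that may change from line to line.
Until Section \ref{bh} they depend only on $\nu$ and $v$.

\begin{theorem}\label{main}
Assume (H1)--(H3), and put
\be
L=L_0+R+\tau,\qquad N_*=(1+ER)\Big(1+\frac\tau R\Big)^{1/(2s+2)} .
\ee
At time $\tau$ the mean number of quanta in $F$ is at most $2N_0+CN_*$. The
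von Neumann entropies of $F$ and $D$ satisfy
\be\label{bound}
S_F\le C\min\Big\{(N_0+N_*)\log(2+EL),\ (1+EL)^{3/4}\Big\},
\qquad S_D\ge S-S_F .
\ee
\end{theorem}

The mutual information between $B$ and $F$ is at most $2S_F$. So (\ref{bound})
limits all correlations between the Hawking radiation and the late fields,
whether or not the modes involved look locally like vacuum.

\subsection{The near part of a mode}

By scale invariance we may set $R=1$. Fix a smooth function $\chi(r)$ equal to
$1$ for $r\le3/2$ and to $0$ for $r\ge2$. Define the {\em near part}
$A_\alpha(\omega)$ by inserting $\chi(r)$ in the radial integral (\ref{a}). The
difference $\ba-\bA$ contains only fields at $r\ge3/2$. Hence
\be\label{comm}
(\ba-\bA)(\omega)\,U\Psi=U\,(\ba-\bA)(\omega)\Psi
\ee
whenever $U$ is localized in the unit ball and both $\Psi$ and $U\Psi$ have
finite mean energy. Identities of this kind hold first after smearing with test
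functions of $\omega$, and therefore for almost every $\omega$.

We expand the near part in powers of $\omega$, a technique familiar from the
phase space analysis of free fields \cite{phase}.

\begin{lemma}\label{near}
One has $\bA(\omega)=\sum_{q\ge s}\omega^{q+1/2}\bA_q$, where $\bA_q$ has
components only in channels with $\ell\le q$. For every unit vector $\Psi$ with
$\langle H\rangle\le E$ and every $|\mathbf u|\le1$,
\be\label{Aq}
\|\bA_q\Psi\|+\big\|[H-\mathbf u\cdot\bP,\bA_q]\Psi\big\|
\le C\,\frac{3^q}{q!}\sqrt{1+E}.
\ee
\end{lemma}

\pf We have
\be
u_\ell(x)=\sum_{i\ge0}\frac{(-1)^i\,x^{\ell+2i+1}}{(2i)!!\,(2\ell+2i+1)!!},
\ee
and each denominator is at least $(\ell+2i+1)!$. Therefore $A_{\alpha q}$
vanishes for $q<\ell$. Otherwise it is a number of modulus at most $1/q!$ times
$\Pi_\alpha(\chi r^{q+1})$ if $q-\ell$ is even, or times
$\psi_\alpha(\chi r^{q})$ if $q-\ell$ is odd.

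In both cases the smearing function is $h=\chi r^m$, with $m\le q+1$ and
$m-\ell-1\in\{0,2,4,\dots\}$. It lies in the domain of $\mathcal D_\ell$, and
differentiation gives $\|h\|+\|\mathcal D_\ell h\|\le C(q+1)^22^q$. Let
$\hat h$ be its unitary Hankel transform, which turns $\mathcal D_\ell$ into
$\omega^2$. Hardy's inequality $\mathcal D_\ell\ge1/(4r^2)$ gives
$\|\omega^{-1}\hat h\|\le2\|rh\|\le4\|h\|$. The smeared field equals
$a(f)+a^\dagger(f)$, with $f=(2\omega)^{-1/2}\hat h$ for $\psi$ and
$f=i(\omega/2)^{1/2}\hat h$ for $\Pi$. It follows that
\be
\|\omega^\beta f\|\le C(q+1)^22^q\qquad(-\tfrac12\le\beta\le1).
\ee
The commutator with $H-\mathbf u\cdot\bP$ multiplies $f$, in momentum space, by
a function of modulus at most $2\omega$. We now use the standard inequalities
\be
\|a(f)\Psi\|\le\|\omega^{-1/2}f\|\,\|H^{1/2}\Psi\|,\qquad
\|a^\dagger(f)\Psi\|\le\|a(f)\Psi\|+\|f\| .
\ee
Summing squares over the at most $\nu(q+1)^2$ channels, and using
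$(q+1)^32^q\le C3^q$, gives (\ref{Aq}). \epf

\subsection{Counting soft quanta}

\begin{lemma}\label{soft}
Assume (H1)--(H3) with $R=1$. For $0<\Omega\le1$ the state $\Psi_\tau$ at time
$\tau$ satisfies
\be\label{softeq}
\int_0^\Omega\! d\omega\,\|\ba(\omega)\Psi_\tau\|^2
\le2N_0+C\,\Omega^{2s+1}(1+E)(1+\tau).
\ee
\end{lemma}

\pf Write $\Psi_t=U(t)\Psi_0$. Let $W_t=e^{-i\bP\cdot X(t)}$ be the translation
by $X(t)$, and let $\theta(t)=t-\bn\cdot X(t)$. Consider
\be
y(t)=e^{i\omega\theta(t)}\,U(t)^\dagger\,W_t(\ba-\bA)(\omega)W_t^\dagger\,\Psi_t .
\ee
By (\ref{comm}), translated to $X(t_i)$, this does not jump at $t_i$. The unknown
dynamics enters the proof only through this fact.

Since $W_t\ba W_t^\dagger=e^{i\omega\bn\cdot X}\ba$, the $\ba$ term of $y$ is
$e^{i\omega t}U(t)^\dagger\ba(\omega)\Psi_t$. It is constant between the $t_i$.
For the $\bA$ term define
\be
\xi_q(t)=U(t)^\dagger W_t\bA_qW_t^\dagger\Psi_t,\qquad
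\eta_q(t)=U(t)^\dagger W_t\,i[H-\dot X\cdot\bP,\bA_q]\,W_t^\dagger\Psi_t .
\ee
Between the $t_i$ we have $\dot\xi_q=\eta_q$. Translations preserve the energy,
so both vectors obey the bound (\ref{Aq}). Integrating $\dot y$ gives
\be\label{duh}
e^{i\omega\tau}U(\tau)^\dagger\ba(\omega)\Psi_\tau=\ba(\omega)\Psi_0
+\sum_{q\ge s}\omega^{q+1/2}\Big\{\big[e^{i\omega\theta}\xi_q\big]_0^\tau
-\int_0^\tau\! dt\,e^{i\omega\theta}\big(i\omega\dot\theta\,\xi_q+\eta_q\big)\Big\}.
\ee
For each direction $\bn$ we have $1-v\le\dot\theta\le2$. Plancherel's theorem in
the variable $\theta$, followed by integration over $\bn$, shows that any
$\zeta(t)$ independent of $\omega$ satisfies
\be\label{planch}
\int d\omega\,\Big\|\int_0^\tau\! dt\,e^{i\omega\theta}\zeta(t)\Big\|^2
\le\frac{2\pi}{1-v}\int_0^\tau\! dt\,\|\zeta(t)\|^2 .
\ee
Apply this to $\dot\theta\xi_q$ and to $\eta_q$, after bounding the powers of
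$\omega$ by those of $\Omega$. The $q$-th term of (\ref{duh}), boundary values
included, then has norm in $L^2(0,\Omega)$ at most
\be
C\,\Omega^{q+1/2}\,\frac{3^q}{q!}\sqrt{(1+E)(1+\tau)} .
\ee
The term $\ba(\omega)\Psi_0$ has norm at most $\sqrt{N_0}$. Summing over
$q\ge s$ and squaring gives (\ref{softeq}). \epf

The path may also be chosen by the process itself, as in recoil, provided that
it is recorded. Suppose that the velocity on each interval $(t_i,t_{i+1})$ is
read from a separate finite register of $D$ whose value all later unitaries
conserve. The Heisenberg operators $\theta(t)$ then commute with one another.
Equation (\ref{duh}) holds with these operators in place of the numbers
$\theta(t)$. Inequality (\ref{planch}) holds on each of their joint eigenspaces,
and hence on the orthogonal sum. The lemma is therefore unchanged.

\subsection{From quanta to entropy}

A bound on the number of quanta does not suffice, since one quantum can be
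spread over infinitely many modes. Causality limits the modes that are
available. Entropy bounds for states that are vacuum outside a ball were
conjectured and studied by Page \cite{Page}. We need the following version.

\begin{lemma}\label{ent}
Let $\Psi=V\Phi$, with $\Phi=|0\rangle\otimes\Phi_{BD}$ and $V$ localized in the
ball of radius $L$. If $\Psi$ has mean energy at most $E$ and mean number of
quanta $N$, then
\be
S_F\le C(1+EL)^{3/4},\qquad S_F\le C(1+N)\log(2+EL).
\ee
\end{lemma}

\pf Rescale to $L=1$ and put $\cE=1+E$. From (\ref{comm}), $\ba\Phi=0$ and
Lemma \ref{near},
\be\label{series}
\ba(\omega)\Psi=\sum_q\omega^{q+1/2}\zeta_q,\qquad
\zeta_q=\bA_q\Psi-V\bA_q\Phi,\qquad
\|\zeta_q\|\le C\frac{3^q}{q!}\sqrt\cE .
\ee
Using this for $\omega<1$ and the energy bound for $\omega>1$ gives $N\le C\cE$.

Let $k\ge1$ be an integer and $\Lambda=k/20$. Consider the one-particle subspace
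spanned by the functions $\omega^{q+1/2}$ on $[0,\Lambda]$, in the channels with
$\ell\le q<k$. Its dimension is at most $\nu k^3$. It accounts for the terms
$q<k$ of (\ref{series}) at frequencies below $\Lambda$. For $q\ge k$ we have
$(3\Lambda)^q/q!\le(3e/20)^q\le2^{-q}$. The mean number of quanta orthogonal to
the subspace is therefore at most
\be
\frac E\Lambda+C\cE\Big(\Lambda\sum_{q\ge k}2^{-q}\Big)^2\le\frac{C\cE}k .
\ee

Let $\gamma_1\ge\gamma_2\ge\dots$ be the eigenvalues of the one-particle density
matrix of $\Psi$. The variational principle gives
$\sum_{i>\nu k^3}\gamma_i\le C\cE/k$. For $i\ge2\nu$ take
$k=\lfloor(i/2\nu)^{1/3}\rfloor$, so that this sum is at least $i\gamma_i/2$.
For smaller $i$ use $\gamma_i\le N$. In both cases
\be\label{decay}
\gamma_i\le C\cE\,i^{-4/3}.
\ee

A mode with mean occupation $x$ has entropy at most
$\sigma(x)=\log(1+x)+x\log(1+1/x)$, an increasing concave function. By
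subadditivity $S_F\le\sum_i\sigma(\gamma_i)$. Hence
\be
S_F\le\int_0^\infty\!dx\,\sigma(C\cE x^{-4/3})
=(C\cE)^{3/4}\int_0^\infty\!dx\,\sigma(x^{-4/3}).
\ee
The last integral converges, which proves the first bound.

For the second, split the sum at $n=\lceil\cE^6\rceil$. By concavity the first
$n$ terms contribute at most $n\sigma(N/n)\le N+(1+N)\log(1+n)$. Since
$\sigma(x)\le Cx^{7/8}$, the remaining terms contribute at most
$C\cE^{7/8}n^{-1/6}\le C$ by (\ref{decay}). \epf

\noindent{\em Proof of Theorem \ref{main}.} Set $R=1$. The mean number of quanta
with frequency above $\Omega$ is at most $E/\Omega$. Adding (\ref{softeq}) and
choosing $\Omega=(1+\tau)^{-1/(2s+2)}$ bounds the total by $2N_0+CN_*$.

Next, $\Psi_\tau=U(\tau)Ve^{iH\tau}(|0\rangle\otimes\Phi_{BD})$. The operator
here is the product of $e^{-iH\tau}Ve^{iH\tau}$ and the unitaries
$e^{-iH(\tau-t_i)}U_ie^{iH(\tau-t_i)}$. By causal propagation of the free fields
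each factor is localized in the ball of radius $L$ about the origin. So Lemma
\ref{ent} applies and gives the bound on $S_F$.

Finally, the evolution does not act on $B$, and the total state is pure. Thus
$S=S_{FD}\le S_F+S_D$. \epf

\subsection{Revisiting the defect scenario}\label{bh}

For the end point of evaporation, $E$ and $R$ are of order one and $S$ is of
order $M^2$.

\begin{corollary}\label{cor}
Assume (H1)--(H3), and let $S\to\infty$ at fixed $E$ and $R$. Let $L_0$ be
bounded by a power of $S$, and let $N_0=o(S/\log S)$.
\begin{itemize}
\item[(i)] If $\tau=o\big((S/\log S)^{2s+2}\big)$, then $S_D\ge(1-o(1))S$. Any
subspace of $\cH_D$ that supports the state of $D$ has dimension at least
$e^{(1-o(1))S}$.
\item[(ii)] For fixed $\delta<1$, reaching $S_D\le\delta S$ requires
$\tau\ge c\,(S/\log S)^{2s+2}$, with $c$ independent of $S$.
\end{itemize}
\end{corollary}

\pf We may assume $\tau\le S^{2s+2}$. Then $\log(2+EL)=O(\log S)$, and
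(\ref{bound}) gives $S-S_D\le o(S)+C(1+\tau)^{1/(2s+2)}\log S$. Entropy is at
most the logarithm of the dimension of the support. \epf

Purification by radiation therefore takes a time
\be\label{times}
\tau\gtrsim\frac{M^8}{\log^4M}\quad\text{(photons and gravitons)},\qquad
\tau\gtrsim\frac{M^{12}}{\log^6M}\quad\text{(gravitons only)}.
\ee
Suppose that the quantum region relaxes to flat space-time at a time much
shorter than this. The state of $D$ is then supported on microscopic states that
all describe flat geometry. By (i) there are at least $e^{(1-o(1))S}$ independent
such states, and they carry almost all of the purifying entropy. This is the
degeneracy assumed in \cite{Perez}.

The naked region was estimated in \cite{Perez} to have size and duration of
order $M^{2/3}$. With $R$, $\tau$ and $L_0$ of that order, (\ref{bound}) gives
$S_F=O(M^{1/2})$. The fields then carry only a fraction $O(M^{-3/2})$ of the
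entropy. The conclusion is also insensitive to the estimated duration. For
$R\sim M^{2/3}$ and $s=1$, with $N_0$ and $L_0$ as in the corollary,
(\ref{bound}) gives $S_F=o(M^2)$ for all $\tau\ll M^6/\log^4M$.

\subsection{The bound is sharp}

\begin{theorem}\label{sharp}
Let $s\in\{1,2\}$ and fix $E,R>0$. There are processes obeying (H1)--(H3), with
$V=1$ and $X=0$, that achieve the following.
\begin{itemize}
\item[(a)] For every large $\tau$, $S_F\ge c\,\tau^{1/(2s+2)}\log\tau$.
\item[(b)] For every $\delta>0$ and arbitrarily large $S$, $S_D\le\delta S$ at a
time $\tau\le C_\delta S^{2s+2}$.
\end{itemize}
\end{theorem}

Part (a) shows that the time dependence in (\ref{bound}) is exact, logarithm
included. Part (b) shows that the powers of $M$ in (\ref{times}) cannot be
raised.

Set $R=1$. Choose one channel with $\ell=s$, and a nonzero $g\ge0$ in
$C_c^\infty(0,1)$. Both processes couple $D$ to
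\be
\varphi=\psi_\alpha(g)=\int_0^\infty\! d\omega\,w(\omega)(a+a^\dagger),\qquad
w(\omega)=\frac1{\sqrt{\pi\omega}}\int dr\,g(r)u_s(\omega r).
\ee
The function $w$ decreases rapidly at infinity. It satisfies
$w^2\le C\omega^{2s+1}$ everywhere, and $w^2\ge c\,\omega^{2s+1}$ for
$\omega\le1$.

We describe the couplings in continuous time. To meet (H2) literally, replace
them by closely spaced pulses. The linear integral equations below then become
their Riemann sums, so amplitudes, second moments and $\langle H\rangle$ converge
uniformly on $[0,\tau]$. It suffices to keep the energy below $E/2$ in the
continuous version.

\begin{lemma}\label{drive}
Let $\Omega\le1$ and $|j^{(i)}(t)|\le\Omega^ib(t)$ for $0\le i\le s+1$, where
$0\le b\le1$ and $\int b^2dt\le\Theta$. For $\beta=0,1$ and all $t\ge0$,
\be
\int_0^\infty\! d\omega\,\omega^\beta w^2\,
\Big|\int_0^t\!dt'\,j(t')e^{i\omega t'}\Big|^2
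\le C\big(1+\Omega^{2s+1+\beta}\Theta\big).
\ee
\end{lemma}

\pf For $\omega<\Omega$ use Plancherel's theorem. For $\omega>\Omega$ integrate
by parts $s+1$ times. The boundary terms are at most $C/\omega$, and
$\omega^{\beta-2}w^2$ is integrable because $s\ge1$. For the remaining integral
use $\omega^{\beta-2s-2}w^2\le C\Omega^{\beta-1}$ and Plancherel's theorem for
$j^{(s+1)}$. \epf

\noindent{\em Proof of Theorem \ref{sharp}(a).} We use frequency coding of weak
pulses. For a large integer $J$ put
\be
\Omega=1/J,\qquad T=J^{2s+1},\qquad \tau=JT,\qquad K=\lfloor J^{2s}/4\pi\rfloor .
\ee
The frequencies $\omega_k=\Omega+4\pi k/T$, $1\le k\le K$, lie in
$[\Omega,2\Omega]$. Take a real $h\in C_c^\infty(0,1)$ equal to $1$ on
$[1/4,3/4]$, and define $e_{ik}(t)=h(t/T-i)\,e^{-\mathrm i\omega_kt}$ for
$0\le i<J$. Let $B$ and $D$ be maximally entangled over the strings
$(k_0,\dots,k_{J-1})$. Controlled on the string, apply the interaction
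$-\lambda j(t)\varphi$ with $j=\sum_i{\rm Re}\,e_{ik_i}$.

In each branch the field is in a coherent state. By Lemma \ref{drive} its energy
never exceeds $C\lambda^2(1+\Omega^{2s+2}\tau)=2C\lambda^2$. This is below $E/2$
for a small $\lambda$ independent of $J$. Up to free evolution the final
amplitude is $\sum_if_{ik_i}$, where
\be
f_{ik}(\omega)=\mathrm i\lambda w(\omega)\int dt\,
e^{\mathrm i\omega t}\,{\rm Re}\,e_{ik}(t).
\ee

Different pulses have disjoint supports, and the exponentials are orthogonal on
the middle half of each pulse. So
$\|\sum z_{ik}e_{ik}\|^2\ge(T/2)\sum|z_{ik}|^2$ for all complex $z_{ik}$. Let
$I=[\Omega/2,3\Omega]$. The Fourier transform of $e_{ik}$ outside $I$, and that
of $\bar e_{ik}$ inside $I$, have squared norm $O(T(\Omega T)^{-m})$ for every
$m$. There are $JK$ functions and $\Omega T=J^{2s}$. By the Cauchy--Schwarz
inequality these parts together have squared norm $o(T)\sum|z_{ik}|^2$.
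Restricting to $I$ we obtain
\be
\Big\|\sum z_{ik}f_{ik}\Big\|^2\ge c\lambda^2\Omega^{2s+1}T\sum|z_{ik}|^2
=\mu\sum|z_{ik}|^2,
\ee
with $\mu>0$ independent of $J$.

The linear map that sends the $f_{ik}$ to $\sqrt\mu$ times an orthonormal family
is therefore a contraction. It is implemented by a passive lossy channel, which
acts on coherent amplitudes by this map. Counting quanta in the orthonormal modes
then reveals each $k_i$ independently with probability $1-e^{-\mu}$. The
information obtainable from an ensemble is at most the entropy of its average
state \cite{Holevo}. Hence $S_F\ge(1-e^{-\mu})J\log K$. This is the claim for
$\tau=J^{2s+2}$, and other values of $\tau$ follow by waiting. \epf

That process copies information out but leaves $D$ mixed. To purify, we let $D$
cool by spontaneous emission. We use the standard model of an oscillator coupled
to a field \cite{FLO}, and load it by the standard three-pulse swap.

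\medskip
\noindent{\em Proof of Theorem \ref{sharp}(b).} Let $D$ consist of an antenna
oscillator $(Q,P)$, initially in its ground state, and $J$ register oscillators.
The lowest $d$ levels of each register are maximally entangled with $B$, so that
$S=J\log d$. Between pulses the Hamiltonian is
\be
H_{\rm tot}=H-\lambda Q\varphi+\tfrac12\lambda^2\kappa Q^2
+\tfrac12\Omega(Q^2+P^2),\qquad \kappa=2\int d\omega\,\frac{w^2}\omega,
\ee
with $0<\lambda\le1$ and $\Omega$ small. Completing the square gives
\be\label{square}
\langle H\rangle\le2\langle H_{\rm tot}\rangle+\lambda^2\kappa\langle Q^2\rangle .
\ee
In this proof $\|O\|$ means $\|O\Psi_0\|$, and $C,c$ are independent of
$\lambda,\Omega,d,J$.

{\em The response of the antenna.} In the Heisenberg picture
\be
\varphi(t)=\varphi_0(t)+\lambda\int_0^t\!dt'\,\Delta(t-t')Q(t'),\qquad
\Delta(t)=2\int d\omega\,w^2\sin\omega t,
\ee
where $\varphi_0$ is the free field. The kernel is
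$\Delta(t)=i[\varphi_0(t),\varphi_0(0)]$, which vanishes for $t>2$ by Huygens'
principle. Thus $\Sigma(z)=\int_0^2dt\,\Delta(t)e^{izt}-\kappa$ is entire. It
satisfies $\Sigma(0)=0$ and ${\rm Im}\,\Sigma(\omega)=\pi w(\omega)^2$ for
$\omega>0$. Since $\Sigma'(0)$ is imaginary and $s\ge1$, also $\Sigma'(0)=0$.
Hence $|\Sigma(z)|\le C\min(1,|z|^2)$ for ${\rm Im}\,z\ge-1$.

If pulses $P\to P+y_m$ act at times $t_m$, the equations of motion give
\be\label{Q}
Q(t)=\frac{\dot G(t)}\Omega Q(0)+G(t)P(0)
+\lambda\int_0^t\!dt'\,G(t-t')\varphi_0(t')+\sum_{t_m<t}G(t-t_m)y_m,
\qquad P=\dot Q/\Omega .
\ee
Here $\int_0^\infty dt\,G(t)e^{izt}=\Omega/Z(z)$, with
$Z(z)=\Omega^2-z^2-\Omega\lambda^2\Sigma(z)$.

By the bound on $\Sigma$, the zeros of $Z$ with ${\rm Im}\,z\ge-1$ lie within
$O(\Omega^2)$ of $\pm\Omega$. By Rouch\'e's theorem there are exactly two, which
we write as $\pm\Omega'-i\Gamma$. Within $O(\Omega^2)$ of $\Omega$ we have
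$Z'=-2\Omega(1+O(\Omega))$, and there is a real $\omega_1$ with
${\rm Re}\,Z(\omega_1)=0$. Expanding about $\omega_1$ gives
\be
\Gamma=\tfrac\pi2\lambda^2w(\omega_1)^2\big(1+O(\Omega)\big),\qquad
c\lambda^2\Omega^{2s+1}\le\Gamma\le C\Omega^3 .
\ee
Now shift the inversion contour to ${\rm Im}\,z=-1$. On that line
$\Omega/Z=-\Omega/z^2+O(\Omega^2|z|^{-4})$, and the first term integrates to zero
for $t>0$. Therefore
\be\label{G}
G(t)=\rho\,e^{-\Gamma t}\sin(\Omega't+\vartheta)+G_1(t),\qquad
|G_1|+|\dot G_1|+|\ddot G_1|\le C\Omega^2e^{-t},
\ee
where $\rho-1$, $\vartheta$ and $\Omega'/\Omega-1$ are $O(\Omega)$.

The $\varphi_0$ term in (\ref{Q}) has squared norm
$\lambda^2\int d\omega\,w^2|\int_0^tdt'\,G(t')e^{i\omega t'}|^2$. Apply Lemma
\ref{drive} to the damped sine, with $\beta=0$ and $\Theta=1/\Gamma$, and bound
$G_1$ directly. The result is at most
$C\lambda^2(1+\Omega^{2s+1}/\Gamma)\le C$. The same holds with $\dot G/\Omega$ in
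place of $G$. So in the absence of pulses $\|Q\|,\|P\|\le C$ at all times.

{\em Emptying the registers.} Let $d$ be large and $\Omega\le1/d$. Put
$t_*=\pi/(2\Omega)$ and $T=(\log d)/\Gamma$. We treat one register $(x,p)$ in each
period $T$. At the start $t_1$ of the period, and at $t_1+t_*$ and $t_1+2t_*$,
apply $e^{iQx}$, $e^{iQp}$ and $e^{-iQx}$ respectively. Let $Q^\circ,P^\circ$
denote (\ref{Q}) with only the pulses of earlier periods. The three new pulses
have $y_1=x$, $y_2=p+Q^\circ(t_1)$ and $y_3=-x_{\rm out}$, and they leave the
register with
\be\label{out}
\begin{split}
x_{\rm out}&=[1-G(t_*)]\,x-Q^\circ(t_1+t_*),\\
p_{\rm out}&=[1-G(t_*)]\,y_2-G(2t_*)\,x-Q^\circ(t_1+2t_*).
\end{split}
\ee
By (\ref{G}), both $1-G(t_*)$ and $G(2t_*)$ are $O(\Omega)$. Initially
$\|x\|,\|p\|\le\sqrt d$.

Assume inductively that all earlier pulses have $\|y_m\|\le2\sqrt d$. Since
$|G|+|\dot G|/\Omega\le Ce^{-\Gamma t}$, they contribute at most
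$C\sqrt d\sum_{k\ge1}d^{-k}\le C$ to the norms of $Q^\circ$ and $P^\circ$ for
$t\ge t_1$. Then (\ref{out}) gives $\|x_{\rm out}\|,\|p_{\rm out}\|\le C$, and
$\|y_2\|\le\sqrt d+C$. For large $d$ this closes the induction.

At $\tau=JT$ all $J+1$ oscillators of $D$ thus have mean occupation at most $C$.
By subadditivity $S_D\le C(J+1)$. This is at most $\delta S$ once $d$ is chosen
large enough in terms of $\delta$.

{\em The energy.} The same estimates give $\|Q\|,\|P\|\le C\sqrt d$ at all
times. Initially $\langle H_{\rm tot}\rangle\le C(\Omega+\lambda^2)$. It is
conserved between pulses. A pulse changes only its term $\Omega P^2/2$, and so
raises it by at most $C\Omega d$. By (\ref{square}),
$\langle H\rangle\le C(\lambda^2+J\Omega)\,d$. Choose $\lambda^2=\epsilon/d$ and
$\Omega=\epsilon/(Jd)$, with $\epsilon$ so small that this is below $E/2$. Then
\be
\tau=\frac{J\log d}\Gamma\le\frac{CJ\log d}{\lambda^2\Omega^{2s+1}}
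\le C_\delta S^{2s+2},
\ee
where $C_\delta$ also depends on the fixed energy $E$. \epf

\section{Discussion}

Under (H1)--(H3), the shortest time in which photons and gravitons can take over
most of the purification of the Hawking radiation lies between $M^8/\log^4M$ and
$M^8$, up to constants. For gravitons alone it lies between $M^{12}/\log^6M$ and
$M^{12}$. The gain over (\ref{old}) comes from the absence of monopole radiation.
The centrifugal barrier supplies the factor $\Omega^{2s}$ in Lemma \ref{soft},
and overcoming it costs near-field energy. A scalar $s$-wave model does not see
this effect.

A unitary evaporation that is semiclassical down to the Planck mass must
therefore leave an entropy of order $M^2$ in non-radiative degrees of freedom, up
to the times (\ref{times}). If one excludes remnants with such lifetimes, as well
as baby universes, the degenerate flat geometry of \cite{Perez} is what remains.
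The theorem does not identify these degrees of freedom microscopically, and it
does not derive them from loop quantum gravity.

The application to black holes depends on the hypotheses. We have treated the
Hawking quanta as a separate tensor factor, and the exterior fields as free
fields on flat space. Nonlinear effects outside the world-tube are not covered,
nor are unrecorded superpositions of its position. Hypothesis (H3) excludes a
core whose large negative energy pays for an equally large near field, although
(\ref{bound}) shows how the result changes with $E$. We have not treated fermions
or massive fields. A species of mass $m$ can contribute at most $E/m$ quanta on
average, a number independent of $M$. An exactly massless scalar would set $s=0$,
and our bound would then be $M^4/\log^2M$, which is (\ref{old}) up to the
logarithm but for general states and all partial waves.

One gap remains within the model. The logarithm is exact for the entropy that the
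fields can acquire, by Theorem \ref{sharp}(a). We have not decided whether it can
also be gained when $D$ is required to lose that entropy.

\end{document}
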